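\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\db}{\bar\partial}
\newcommand{\noi}{\noindent}

\begin{document}

\title[The geometric Nullstellensatz via Stokes' theorem]
{The Geometric Effective Nullstellensatz via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Introduction}

This note gives a short proof of the geometric effective Nullstellensatz
of Ein and Lazarsfeld \cite{EL}. We show that its local and global
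statements both follow from three classical facts: Serre duality, Kodaira
vanishing on the given variety, and Stokes' theorem. The proof uses no
resolution of singularities, multiplier ideals, Kawamata--Viehweg
vanishing, residue currents or derived categories, and it involves no
estimates.

We first review the known proofs. We then state the theorem, describe the
argument and its sources, and give two examples.

\subsection*{Background}

Brownawell \cite{Br} and Koll\'ar \cite{Ko} found singly exponential degree
bounds in Hilbert's Nullstellensatz. Ein and Lazarsfeld placed such bounds
in the setting of a smooth projective variety, where they showed that
membership in an ideal is guaranteed by vanishing to a controlled order
along finitely many subvarieties. The difficult part of their proof is a
division theorem of Skoda type. To obtain it they resolve the singularities
of a blow-up, introduce multiplier ideals, and apply the Kawamata--Viehweg
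theorem to a Koszul complex, in relative form for the local statement and
in absolute form for the global one. The account in \cite[\S\S 9.6, 10.5]{La}
uses the same tools, and the variant in \cite{EP} relies on injectivity
theorems. A second approach, due to Andersson \cite{An} and
Andersson--Wulcan \cite{AW}, goes through residue currents, whose
construction also rests on Hironaka's theorem.

The local statement can be deduced from the Brian\c con--Skoda theorem
\cite{BS}, and several proofs of that theorem avoid resolutions. Lipman and
Teissier \cite{LT} use local duality, Hochster and Huneke \cite{HH} use
characteristic $p$, and Sznajdman \cite{Sz} combines an integral formula
with an $L^1$ estimate. Most recently Ma, McDonald, R.G.\ and Schwede
\cite{MMRS} gave a very short argument in the derived category of a
blow-up. For regular rings it is completed by a splitting that comes from
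Grothendieck duality. These proofs concern rings, and the global division
statement is not a formal consequence of the local one. In another
direction, Li, Meng, Su and Zhu \cite{LMSZ} have obtained the sharp
exponent for ordinary powers of the radical, as conjectured in \cite{EL}.
Their result is distinct from the criteria by orders of vanishing that
concern us here.

\subsection*{Set-up and Statements}

Fix a smooth irreducible complex projective variety $X$ of dimension
$n\ge1$, a line bundle $L=\OO_X(D)$, and non-zero sections
$s_1,\dots,s_m\in\Gamma(X,L)$. They generate an ideal sheaf
$\JJ\subseteq\OO_X$, whose zero set we call $Z$. Let
\[ \nu:V\longrightarrow X \]
be the normalization of the blow-up of $\JJ$, and write
\[ \JJ\cdot\OO_V=\OO_V(-E),\qquad [E]=\sum_{i=1}^t r_i\,[E_i], \]
where the $E_i$ are distinct prime divisors. The images $Z_i=\nu(E_i)$,
listed with repetitions, are the \emph{distinguished subvarieties} of
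Fulton and MacPherson \cite[\S 6.1]{Fu}. We write $\II_{Z_i}^{<r>}$ for the
ideal of functions of multiplicity at least $r$ at a general point of
$Z_i$, and $\deg_L W=(L^{\dim W}\cdot W)$ for the degree of a subvariety
$W$. Put
\[ p=\min(m,n),\qquad q=\min(m,n+1). \]

\begin{introtheorem}[Ein--Lazarsfeld]
Assume that $L$ is ample. Then:
\begin{enumerate}
\item[(i).] $\sum_i r_i\deg_L Z_i\le\deg_L X$.
\item[(ii).] $\II_{Z_1}^{<pr_1>}\cap\dots\cap\II_{Z_t}^{<pr_t>}\subseteq\JJ$.
\item[(iii).] Let $A$ be a divisor with $A-qD$ ample, and let
$s\in\Gamma(X,\OO_X(K_X+A))$ have multiplicity at least $pr_i$ at a general
point of $Z_i$ for every $i$. Then $s=\sum s_jh_j$ with
$h_j\in\Gamma(X,\OO_X(K_X+A-D))$.
\end{enumerate}
\end{introtheorem}

The main theorem of \cite{EL} has $n$ in place of $p$ in (ii), and $n+1$ in
place of both $p$ and $q$ in (iii). It is contained in the statement above,
because $p\le n$, $q\le n+1$ and $D$ is ample. The smaller constants are
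not new: \cite{EL} also gives $p$ in (ii) and $q$ in (iii), and the order
$p$ in the global statement appears in \cite{AW}.

The idea of the proof is to work with the dual problem. A linear functional
on sections is given by integration against a smooth form $\eta_0$. If the
functional kills all sums $\sum s_jh_j$, then Kodaira vanishing lets us
climb the Koszul complex of the $s_j$ on $X$, starting from $\eta_0$. We
multiply the resulting forms by $s$ and pull them back to $V$. There the
common factor of the $s_j$ can be divided out and the Koszul complex
becomes exact, so we can climb back down. The outcome is that $s\eta_0$ is
exact on $V$, and its integral is zero. This is done in \S 1. Since all the
forms are smooth, the singularities of $V$ do no harm, and we never need to
know anything about the cohomology of $V$. In \S 2 we deduce (iii), and
obtain (ii) from the same global statement by twisting. The degree bound is
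proved in \S 3.

The ingredients have the following sources. The exact Koszul complex on a
blow-up is used in \cite{LT} and \cite{EL}. Testing membership by duality
is the method of \cite{LT}, and functionals that annihilate an ideal are
studied by means of residue currents in \cite{DGSY}. Successive
$\db$-equations along the Koszul complex, under the vanishing hypothesis
that we use, occur in \cite[Theorem 2.3]{An}. The closest earlier argument
is that of \cite{MMRS}, where the two Koszul complexes are compared through
powers of the equation of $E$, as they are below. Our \S 1 may be viewed as
a global and Serre-dual form of that argument. What is added here is that
in this form the derived splitting is replaced by the equality
$\int_X=\int_V$, and one elementary computation gives both (ii) and (iii).
Lemma \ref{orders} and the intersection-theoretic proof of (i) are those of
\cite{EL}. They were already short, and we include them in full.

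\subsection*{Examples}

\noi\textbf{Example 1.} Take $X=\PP^n$, and let the $s_j$ be forms of
degree $d$. By (iii), a form of degree at least $qd-n$ that vanishes to
order $pr_i$ along each $Z_i$ lies in the homogeneous ideal
$(s_1,\dots,s_m)$. When $Z$ is empty this is Macaulay's theorem.

\smallskip
\noi\textbf{Example 2.} The mechanism of the proof can be seen on a curve,
where $V=X$ and $E$ is the greatest common divisor of the $s_j$. Keep the
hypotheses of (iii), and let $\eta_0$ represent a functional that kills all
sums $\sum s_jh_j$. By duality $s_j\eta_0=\db u_j$ for smooth $(1,0)$-forms
$u_j$. For $i\neq j$ the form $s_iu_j-s_ju_i$ is a holomorphic section of
$\OO_X(2D-A)$, which has negative degree, so it is zero. Hence
$\beta=(s/s_j)u_j$ does not depend on $j$. It is smooth everywhere, because
at each point some $s_j$ divides $s$. Thus $\int s\eta_0=\int d\beta=0$.

\section{Notation and Conventions}

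\noi(0.1). The ground field is $\CC$, and we use GAGA without comment. The
symbolic powers $\II_{Z_i}^{<r>}$ are coherent ideal sheaves. The notation
of the Introduction remains in force, but $L$ is assumed ample only where
we say so.

\smallskip
\noi(0.2). Let $\tau$ be the section of $\OO_V(E)$ that defines $E$, and
put $M=\nu^*L\otimes\OO_V(-E)$. Then
\[ \nu^*s_j=\tau s_j', \]
where the sections $s_j'\in\Gamma(V,M)$ have no common zero. The bundle
$\OO_V(-E)$ is ample on the fibres of $\nu$, since this holds on the
blow-up and normalization is finite. The same is therefore true of $M$. We
identify the dense open set $U=V\setminus E$ with $X\setminus Z$.

\smallskip
\noi(0.3). We use the following standard theorems on $X$; see
\cite[Chapter 1]{GH} and \cite[\S 1.2]{La}.

\emph{Serre duality.} For a vector bundle $F$, integration over $X$
identifies the dual of $H^k(X,F)$ with the space of smooth $\db$-closed
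$F^*$-valued forms of type $(n,n-k)$, modulo the $\db$-exact ones.

\emph{Kodaira vanishing.} If $H$ is an ample divisor, then
$H^k(X,\OO_X(K_X+H))=0$ for $k>0$.

\emph{Serre's theorems.} The twist of a coherent sheaf by a high enough
power of an ample bundle is globally generated and has no higher
cohomology.

\smallskip
\noi(0.4). Fix an embedding $V\subseteq\PP^r$. A differential form on $U$
is called \emph{smooth on $V$} if, near each point of $V$, it is the
restriction of a $C^\infty$ form on an open subset of $\PP^r$. For forms
with values in a vector bundle on $V$, we ask this of the coefficients in
local holomorphic frames. Such forms are preserved by $\db$ and by
products. They include holomorphic sections on $V$ and pull-backs of smooth
forms on $X$, because holomorphic functions on $V$ extend locally to
$\PP^r$. By a partition of unity, a scalar form that is smooth on $V$
extends to all of $\PP^r$.

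\emph{Stokes' theorem} (\cite{Le}; \cite[Chapter 0, \S 2]{GH}). If $\beta$
is a $(2n-1)$-form that is smooth on $V$, then $d\beta$ is integrable on
$U$ and
\[ \int_U d\beta=0. \]
This is the usual statement that a projective variety is a cycle. It is
proved by a volume estimate near the singular locus, without
desingularization.

\section{A Division Theorem of Skoda Type}

The whole of (ii) and (iii) rests on the following statement.

\begin{proposition}\label{division}
Let $N$ be a line bundle on $X$ such that
\[ H^k(X,N\otimes L^{-k-1})=0\quad\text{for }\ 0<k<m. \tag{*} \]
If $s\in\Gamma(X,N)$ and $\nu^*s$ is divisible by $\tau^p$, then
$s=\sum s_jh_j$ with $h_j\in\Gamma(X,N\otimes L^{-1})$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear functional on $\Gamma(X,N)$ that kills every sum
$\sum s_jh_j$. It suffices to show that $\lambda(s)=0$. By Serre duality
there is a smooth $N^{-1}$-valued $(n,n)$-form $\eta_0$ such that
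$\lambda(u)=\int_X u\,\eta_0$ for all $u\in\Gamma(X,N)$.

Write $\Lambda^k=\Lambda^k\CC^m$, let $e_1,\dots,e_m$ be the basis of
$\CC^m$, and consider the Koszul differentials
\[ \delta=\sum s_j\,e_j\wedge{}\ \ \text{on }X,\qquad
   \delta'=\sum s_j'\,e_j\wedge{}\ \ \text{on }V. \]
We let them act on the values of bundle-valued forms. They have square
zero and commute with $\db$, and $\delta=\tau\delta'$ on $U$.

\smallskip
\emph{Step 1: going up on $X$.} We construct smooth forms
$\eta_1,\dots,\eta_p$ on $X$, with $\eta_k$ of type $(n,n-k)$ and with
values in $\Lambda^k\otimes L^k\otimes N^{-1}$, such that
\begin{equation}\label{up}
\db\eta_k=\delta\eta_{k-1}\quad(1\le k\le p),\qquad \delta\eta_p=0.
\end{equation}
By the choice of $\lambda$, each $s_j\eta_0$ pairs to zero with
$\Gamma(X,N\otimes L^{-1})$. So $\delta\eta_0$ is $\db$-exact by Serre
duality, and this gives $\eta_1$. Suppose $\eta_k$ has been found, with
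$1\le k\le p$. Then $\db\delta\eta_k=\delta^2\eta_{k-1}=0$, and the class
of $\delta\eta_k$ lies in
\[ \Lambda^{k+1}\otimes H^k(X,N\otimes L^{-k-1})^*. \]
This space is zero: by (*) if $k<m$, and because $\Lambda^{m+1}=0$ if
$k=m$. Hence $\delta\eta_k$ is $\db$-exact. For $k<p$ this gives
$\eta_{k+1}$. For $k=p$ it gives $\delta\eta_p=0$, since either $p=m$, or
$p=n$ and a $\db$-exact form of type $(n,0)$ is zero.

\smallskip
\emph{Step 2: passing to $V$.} For $0\le k\le p$ put
\[ \alpha_k=\frac{\nu^*s}{\tau^k}\;\nu^*\eta_k. \]
The first factor is holomorphic on $V$ by hypothesis. So $\alpha_k$ is
smooth on $V$, of type $(n,n-k)$, with values in $\Lambda^k\otimes M^k$.
Since $\delta=\tau\delta'$, the equations \eqref{up} become
\begin{equation}\label{across}
\db\alpha_k=\delta'\alpha_{k-1}\quad(1\le k\le p),\qquad \delta'\alpha_p=0.
\end{equation}

\smallskip
\emph{Step 3: going down on $V$.} The $s_j'$ have no common zero, so the
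expressions $g_j=\overline{s_j'}/\sum_i|s_i'|^2$, computed in local frames
of $M$, define sections of $M^{-1}$ that are smooth on $V$ and satisfy
$\sum g_js_j'=1$. Contraction $\iota$ with $\sum g_je_j^*$ therefore
satisfies $\delta'\iota+\iota\delta'=1$. Define
\[ \beta_p=0,\qquad
   \beta_{k-1}=\iota(\alpha_k-\db\beta_k)\quad(k=p,\dots,1). \]
Each $\beta_k$ is smooth on $V$, of type $(n,n-k-1)$, with values in
$\Lambda^k\otimes M^k$. We claim that
\begin{equation}\label{down}
\delta'(\alpha_k-\db\beta_k)=0\qquad(0\le k\le p).
\end{equation}
For $k=p$ this is part of \eqref{across}. If it holds for some $k\ge1$,
then $\delta'\beta_{k-1}=\alpha_k-\db\beta_k$. Applying $\db$ gives
\[ \delta'\db\beta_{k-1}=\db\alpha_k=\delta'\alpha_{k-1}, \]
which is \eqref{down} for $k-1$.

In degree $0$ the map $\delta'$ is injective, so $\alpha_0=\db\beta_0$. As
$\beta_0$ is a scalar form of type $(n,n-1)$, we have
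$\db\beta_0=d\beta_0$. Since $Z$ has measure zero, Stokes' theorem yields
\[ \lambda(s)=\int_X s\,\eta_0=\int_U\alpha_0=\int_U d\beta_0=0. \qedhere \]
\end{proof}

\section{Vanishing Along the Distinguished Subvarieties}

To apply Proposition \ref{division} we translate orders of vanishing on $X$
into divisibility on $V$.

\begin{lemma}\label{orders}
Suppose that a section $s$ of a line bundle on $X$ has multiplicity at
least $pr_i$ at a general point of $Z_i$, for every $i$. Then $\nu^*s$ is
divisible by $\tau^p$.
\end{lemma}

\begin{proof}
Since $V$ is normal, a general point $y\in E_i$ is a smooth point of $V$,
and the multiplicity of $\nu^*s$ at $y$ is its order along $E_i$. The image
$\nu(y)$ is a general point of $Z_i$, and multiplicities do not decrease
under pull-back. So this order is at least $pr_i$. The rational section
$\nu^*s/\tau^p$ thus has no pole in codimension one, and by normality it is
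regular.
\end{proof}

\begin{corollary}
Statements \textup{(ii)} and \textup{(iii)} of the Theorem hold.
\end{corollary}

\begin{proof}
For (iii), take $N=\OO_X(K_X+A)$. If $0<k<q$, the divisor
\[ A-(k+1)D=(A-qD)+(q-k-1)D \]
is ample, so the group in (*) is zero by Kodaira vanishing. If $q\le k<m$,
then $k>n$ and it is zero for dimensional reasons. Lemma \ref{orders} and
Proposition \ref{division} now give the result.

For (ii), put $\mathfrak a=\bigcap_i\II_{Z_i}^{<pr_i>}$. Let $N$ be a power
of an ample bundle, so high that (*) holds and $\mathfrak a\otimes N$ is
globally generated. By Lemma \ref{orders} and Proposition \ref{division},
every global section of $\mathfrak a\otimes N$ is a section of
$\JJ\otimes N$. Hence $\mathfrak a\subseteq\JJ$.
\end{proof}

\section{The Degree Bound}

It remains to prove (i), for which we follow the computation in
\cite[\S 3]{EL}.

\begin{proposition}\label{degree}
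If $L$ is ample, then $\sum_i r_i\deg_L Z_i\le\deg_L X$.
\end{proposition}

\begin{proof}
Write $\tilde L=\nu^*L$. Both $M$ and a power of $\tilde L$ are globally
generated, so all intersection numbers of these two bundles with
subvarieties of $V$ are non-negative. Put $a_d=(\tilde L^d\cdot M^{n-d})$.
Since $c_1(\tilde L)-c_1(M)$ is represented by $E$, for $0\le d\le n-1$ we
have
\[ a_{d+1}-a_d=\sum_i r_i\,(\tilde L^d\cdot M^{n-1-d}\cdot E_i). \]
If $\dim Z_i=d$, then a general fibre $F_i$ of $E_i\to Z_i$ has dimension
$n-1-d$, and the projection formula gives
\[ (\tilde L^d\cdot M^{n-1-d}\cdot E_i)
   =(M^{n-1-d}\cdot F_i)\,\deg_L Z_i\ \ge\ \deg_L Z_i, \]
because $M$ is ample on $F_i$ by (0.2). Discarding the other terms, we get
\[ a_{d+1}-a_d\ \ge\sum_{\dim Z_i=d}r_i\deg_L Z_i. \]
Now sum over $d$, and use $a_n=\deg_L X$ and $a_0\ge0$.
\end{proof}

This completes the proof of the Theorem.

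\begin{remark}
The weaker positivity hypotheses mentioned in \cite{EL} are also covered.
The proof of (ii) uses no positivity of $L$. By Kleiman's theorem on
intersection numbers of nef bundles, the proofs of (i) and (iii) need only
that $L$ be nef. If $A-qD$ is merely big and nef, then (*) follows from the
Kawamata--Viehweg theorem on $X$ itself, and the rest of the argument is
unchanged.
\end{remark}

\begin{thebibliography}{MMRS}

\bibitem[An]{An} M. Andersson, \emph{The membership problem for polynomial
ideals in terms of residue currents}, Ann. Inst. Fourier \textbf{56}
(2006), 101--119.

\bibitem[AW]{AW} M. Andersson and E. Wulcan, \emph{Global effective
versions of the Brian\c con--Skoda--Huneke theorem}, Invent. Math.
\textbf{200} (2015), 607--651.

\bibitem[BS]{BS} J. Brian\c con and H. Skoda, \emph{Sur la cl\^oture
int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de
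$\CC^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem[Br]{Br} W. D. Brownawell, \emph{Bounds for the degrees in the
Nullstellensatz}, Ann. of Math. \textbf{126} (1987), 577--591.

\bibitem[DGSY]{DGSY} A. Dickenstein, R. Gay, C. Sessa and A. Yger,
\emph{Analytic functionals annihilated by ideals}, Manuscripta Math.
\textbf{90} (1996), 175--223.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective
Nullstellensatz}, Invent. Math. \textbf{137} (1999), 427--448;
arXiv:math/9810004.

\bibitem[EP]{EP} L. Ein and M. Popa, \emph{Global division of cohomology
classes via injectivity}, arXiv:0712.3186.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure, invariant
theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3}
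(1990), 31--116.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Sharp effective Nullstellensatz},
J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry
I, II}, Springer, 2004.

\bibitem[Le]{Le} P. Lelong, \emph{Int\'egration sur un ensemble analytique
complexe}, Bull. Soc. Math. France \textbf{85} (1957), 239--262.

\bibitem[LMSZ]{LMSZ} Z. Li, X. Meng, X. Su and L. Zhu, \emph{Sharp
effective Nullstellensatz for projective Cohen--Macaulay schemes},
arXiv:2610.34946.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local
rings and a theorem of Brian\c con--Skoda about integral closures of
ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[MMRS]{MMRS} L. Ma, P. M. McDonald, R. R.G. and K. Schwede,
\emph{The Brian\c con--Skoda theorem for pseudo-rational and Du Bois
singularities and uniformity in excellent rings}, arXiv:2510.11540.

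\bibitem[Sz]{Sz} J. Sznajdman, \emph{An elementary proof of the
Brian\c con--Skoda theorem}, Ann. Fac. Sci. Toulouse Math. \textbf{19}
(2010), 675--685.

\end{thebibliography}

\end{document}
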